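# Determining impulsive strain from x-ray intensities alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-resolved Bragg diffraction is shown to determine the depth profile of a laser-induced strain without a model of its generation. The result is exact in two-beam dynamical theory, at any strain amplitude. Two different profiles can share a rocking curve only if the mean of their surface gradients lies in an explicit discrete set. One curve therefore suffices for a strain known to fall steeply away from the surface, and an allowed and a nearly forbidden reflection together suffice whatever the gradient. Once the acoustic pulse has left a static surface layer, both components follow from an explicit inversion, whose one nondegeneracy condition can be tested on the data. Sharp bounds show that the reported doubling of the coherent pulse in InSb cannot come from any monotonic buildup of stress, and is the most that linear diffusion can produce.

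---

An ultrafast laser pulse absorbed by an opaque crystal leaves an expanded layer at the surface and sends an acoustic pulse into the bulk [1]. The shapes and relative size of these two components record how the absorbed energy reaches the lattice. Optical probes can now recover the shape of an acoustic echo without prior knowledge of the optical constants [2]. They do so, however, to first order in the strain and from a measurement of the reflected phase.

X-ray diffraction is sensitive to both components at once, but it measures only an intensity. Following the observation of laser-generated pulses in GaAs [3] and of coherent phonon sidebands in InSb [4], Reis *et al.* [5] separated the surface and bulk strain in InSb using the 111 and 222 reflections. They fitted two amplitudes in the model of Thomsen *et al.* [1] and found a pulse about twice as large, relative to the surface strain, as that model predicts. Comparison with forward simulations remains the usual practice [6,7], and Lings *et al.* [8] pointed out the lack of an analytic route from a time-resolved rocking curve to the strain. Gao *et al.* [9] reconstructed pulses from a direct correspondence between the diffraction pattern and the acoustic wave. Sidebands and phonon modes correspond one to one only when the displacements shift the x-ray phase slightly, however, and in Ref. [5] the shift is about 6 rad.

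The underlying phase problem has a long history. Intensities fix an amplitude only up to its complex zeros, and the consequences for strain profiles were examined in Refs. [10,11]. Nikulin [12] used two wavelengths to select the zeros in the kinematical approximation, and iterative methods exist for dynamical diffraction [13]. Klibanov and co-workers proved uniqueness for related Fourier and Schrödinger problems from additional information, such as knowledge of the scatterer near its edge [14]. Phases can also be obtained from a known reference layer or a translation of the scatterer [15], or from the interference of two unknown signals without common zeros [16].

In this Letter, I show that the rocking curves of an absorbing crystal determine its whole strain profile, with multiple scattering included to all orders. No shape is assumed and no part of the profile need be known. The proof borrows the idea of fixing complex zeros at an edge [14], but the only information it uses there is that a displacement is real. I then use the departing pulse as an unknown reference to obtain an explicit inversion, and finally bound the partitioning between the two components.

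Consider a symmetric Bragg reflection, with reciprocal lattice vector $h$, from a laterally uniform crystal occupying $z\ge0$. The structure factor and the absorption are taken to be independent of depth. At a given delay the displacement is $u(z)$, and the strain $\epsilon=u'$ is bounded but may be discontinuous. Define

$$f(z)=e^{ih[u(z)-u(0)]}.$$

Up to a constant factor, the ratio $G(z,s)$ of the diffracted to the incident field obeys the Takagi–Taupin equation [17]

$$\partial_zG=sG-f+\kappa^2f^*G^2,\qquad s=\mu-iq. \tag{1}$$

Here $q=h(\theta-\theta_0)\cot\theta_B$ is the offset from the center $\theta_0$ of the unstrained peak, $1/\mu$ is the absorption depth, and $\kappa$ is the complex coupling between the beams. An absorbing crystal has $\mu>2|\mathrm{Im}\,\kappa|$ [18], and $\kappa=0$ gives kinematical diffraction. A thick crystal is the limit of a plate with $G=0$ on its back face. The rocking curve is $I(q)=|G(0,\mu-iq)|^2$.

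The first result concerns a single delay. *Let $\epsilon_1$ and $\epsilon_2$ be different bounded profiles, each differentiable at $z=0$, whose rocking curves agree on an interval of $q$. Then $\int_0^z(\epsilon_2-\epsilon_1)\,dz'$ vanishes at the surface to a finite even order $n\ge2$, and*

$$\frac{\epsilon_1'(0)+\epsilon_2'(0)}{2}=\frac{4}{n+3}\,\frac{\mathrm{Im}\,\kappa^2}{h}. \tag{2}$$

This has three immediate consequences.

(a) One rocking curve determines the profile among all those with $h\epsilon'(0)<-\tfrac45|\mathrm{Im}\,\kappa^2|$. The same is true among all those with $h\epsilon'(0)>\tfrac45|\mathrm{Im}\,\kappa^2|$.

(b) If $\mathrm{Im}\,\kappa^2\ne0$, one curve determines the profile among all those with $\epsilon'(0)=0$. This covers a thermal strain below an insulated surface.

(c) Two curves with different values of $\mathrm{Im}\,\kappa^2/h$ determine the profile with no condition on the value of the gradient. Indeed, $n$ depends only on the profiles, so Eq. (2) cannot hold for both curves.

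The second result uses the dependence on delay. Suppose that the strain is $\epsilon_s(z)$ for $z<a$, zero for $a<z<L$, and $\epsilon_p(z-L)$ for $z>L$, where $L$ increases at the sound speed $v$. *For arbitrary bounded $\epsilon_s$ and $\epsilon_p$, both functions are obtained explicitly from $I(q,t)$ for one reflection, unless the amplitudes $G_s$ and $Z_p$ defined below have a common zero in $\mathrm{Re}\,s>\mu$. A sum rule decides from the data whether they do.*

Both proofs need some properties of $G$ for complex $s$. A plate is described by setting $f=0$ beyond its back face. Wherever $|\kappa G|=1$, Eq. (1) gives

$$\partial_z|\kappa G|^2=2\,\mathrm{Re}\,s-4\,\mathrm{Im}\,\kappa\;\mathrm{Im}(\kappa f^*G),$$

which is positive for $\mathrm{Re}\,s>2|\mathrm{Im}\,\kappa|$. Integrating from the back face toward the surface, $|\kappa G|$ therefore never reaches 1. The amplitude of a plate is thus analytic in this half plane and bounded independently of the thickness. (For $\kappa=0$, $G$ is simply a Laplace transform of $f$.)

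The integral form of Eq. (1) is

$$G(z,s)=\int_z^\infty e^{-s(y-z)}\left[f(y)-\kappa^2f^*(y)G(y,s)^2\right]dy. \tag{3}$$

For $\mathrm{Re}\,s>2|\kappa|$ it is solved by $G=\int_z^\infty e^{-s(x-z)}A(z,x)\,dx$, where

$$\begin{aligned}A(z,x)&=f(x)-\kappa^2\int_z^xf^*(y)\,Q(y,x)\,dy,\\ Q(y,x)&=\int_y^xA(y,x')\,A(y,x+y-x')\,dx'.\end{aligned} \tag{4}$$

To see that $A$ exists, expand it in powers of $\kappa^2$. The series is majorized term by term by $m(x-z)$, where $m(x)=1+|\kappa|^2\int_0^x m*m$ and the star denotes convolution. This equation has the solution

$$m(x)=\sum_{j\ge0}\frac{(|\kappa|x)^{2j}}{j!\,(j+1)!}\le e^{2|\kappa|x}.$$

Since $A(z,x)$ depends only on the crystal between $z$ and $x$, the plate amplitudes converge for $\mathrm{Re}\,s>2|\kappa|$ as the thickness grows. By Vitali's theorem they converge to an analytic limit throughout $\mathrm{Re}\,s>2|\mathrm{Im}\,\kappa|$, a region that contains the measured line $\mathrm{Re}\,s=\mu$.

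For $\mathrm{Re}\,s\ge\mu$, integration by parts bounds the first term of Eq. (3) by $b/|s|$, with $b=2+h\sup|\epsilon|/\mu$. For a plate, $N(z)=\sup_{y\ge z}|G(y,s)|$ then satisfies

$$N\le b/|s|+|\kappa|^2N^2/\mu .$$

Because $N$ is continuous and vanishes at the back face, it cannot reach $2b/|s|$ when $|s|>4b|\kappa|^2/\mu$. The quadratic term in Eq. (3) is therefore $O(|s|^{-2})$ at every thickness. In the thick limit the Riemann–Lebesgue lemma gives

$$sG(0,s)=1+\int_0^\infty e^{-sy}f'(y)\,dy+O(|s|^{-1})\to1 \tag{5}$$

uniformly as $|s|\to\infty$ in $\mathrm{Re}\,s\ge\mu$. In particular, $G(0,s)$ has only finitely many zeros there.

The complex amplitude determines the strain by layer stripping [19]. An inverse Laplace transform along the measured line gives $A(0,x)$, and Eq. (4) gives

$$A(z,x)=A(0,x)+\kappa^2\int_0^zA^*(y,y)\,Q(y,x)\,dy,\qquad f(z)=A(z,z), \tag{6}$$

which is integrated inward from the surface. For two profiles, let $\delta$ denote the difference of a quantity (second minus first) and $\langle\ \rangle$ its mean. For $x\le\ell$, the integrands in Eq. (6) differ by at most $3m(\ell)^2(\ell-y)\sup_{y\le x'\le\ell}|\delta A(y,x')|$. Gronwall's inequality then yields

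$$\sup_{z\le x\le\ell}|\delta A(z,x)|\le e^{3|\kappa|^2\ell^2m(\ell)^2/2}\,\sup_{x\le\ell}|\delta A(0,x)|. \tag{7}$$

Equal amplitudes therefore imply equal strains.

To prove Eq. (2), suppose that two different profiles have the same rocking curve on an interval, and hence by analyticity for all $q$. The ratio $\Phi=G_2(0,s)/G_1(0,s)$ is meromorphic for $\mathrm{Re}\,s\ge\mu$, has unit modulus on the boundary, and tends to 1 at infinity by Eq. (5). Schwarz reflection extends it to a meromorphic function on the whole Riemann sphere, so $\Phi$ is rational. By Eq. (7) it is not identically 1. Hence

$$\hat K(s)=\frac{\delta G(0,s)}{\langle G(0,s)\rangle}=2\,\frac{\Phi-1}{\Phi+1}$$

is a nonzero rational function that vanishes at infinity and is purely imaginary on $\mathrm{Re}\,s=\mu$.

Put $w=h\langle\epsilon(0)\rangle$ and $g=h\langle\epsilon'(0)\rangle$, and expand about infinity,

$$\hat K=\sum_{j\ge0}k_j\,(s-\mu-iw)^{-j-1}.$$

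Since $s-\mu-iw$ is imaginary on the measured line, $k_j$ is *real for even $j$ and imaginary for odd $j$*. Inverting the Laplace transform gives

$$\delta A(0,\cdot)=K*\langle A(0,\cdot)\rangle,\qquad K(x)=e^{(\mu+iw)x}k(x),\qquad k(x)=\sum_j\frac{k_jx^j}{j!}. \tag{8}$$

Let $c=k_{n-1}$ be the first nonzero coefficient, so that $\delta A(0,z)=cz^n/n!+O(z^{n+1})$. On the triangle $0\le y\le x\le z$, Eq. (7) gives $\delta A(y,x)=O(z^n)$. Inserting this in Eq. (4) gives $\delta A(y,x)=\delta f(x)+O(z^{n+2})$. In particular,

$$\delta f=cz^n/n!+O(z^{n+1}).$$

Now write $f=e^{i\phi}$ with $\phi$ real. The quotient

$$\delta f/\langle f\rangle=2i\tan(\delta\phi/2)$$

is purely imaginary, so $c=i\gamma$ with $\gamma$ real and nonzero. By the parity rule for $k_j$, $n$ is even. Moreover $\delta\phi\simeq\gamma z^n/n!$, which is the stated order of vanishing.

Equation (2) appears two orders later. Write $A(0,z)=f(z)-\kappa^2V(z)$, where $V=\int_0^zf^*(y)Q(y,z)\,dy$. On the same triangle $f$ and $A$ are $1+O(z)$, so $\langle V\rangle=z^2/2+O(z^3)$. To within $O(z^{n+3})$,

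$$K*\langle V\rangle=\frac{c\,z^{n+2}}{(n+2)!},$$

$$\delta V=\int_0^z\left[(z-y)\,\delta f^*(y)+2\int_y^z\delta f(x)\,dx\right]dy=\frac{c^*+2(n+1)c}{(n+2)!}\,z^{n+2}.$$

With $c^*=-c$, Eq. (8) becomes

$$\delta f=K*\langle f\rangle+\kappa^2\left(\delta V-K*\langle V\rangle\right)=K*\langle f\rangle+\frac{2in\gamma\kappa^2z^{n+2}}{(n+2)!}+O(z^{n+3}). \tag{9}$$

Since $\delta\phi=O(z^2)$, the mean is

$$\langle f\rangle=e^{i\langle\phi\rangle}\cos(\delta\phi/2)=e^{iwz+igz^2/2}\,[1+o(z^2)].$$

It follows that

$$\frac{K*\langle f\rangle}{\langle f\rangle}=\int_0^zk(x)\,e^{\mu x}\left[1-ig\left(zx-\tfrac12x^2\right)\right]dx+o(z^{n+2}).$$

The parity rule gives $\mathrm{Re}\,k=k_nx^n/n!+O(x^{n+2})$ and $\mathrm{Im}\,k=\gamma x^{n-1}/(n-1)!+O(x^{n+1})$. The integral needed is

$$\int_0^z\frac{x^{n-1}}{(n-1)!}\left(zx-\tfrac12x^2\right)dx=\frac{n(n+3)}{2}\,\frac{z^{n+2}}{(n+2)!}.$$

Divide Eq. (9) by $\langle f\rangle$ and take the real part, which must vanish:

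$$0=k_n\int_0^z\frac{x^ne^{\mu x}}{n!}\,dx+n\gamma\left[\frac{n+3}{2}\,g-2\,\mathrm{Im}\,\kappa^2\right]\frac{z^{n+2}}{(n+2)!}+o(z^{n+2}). \tag{10}$$

Order $z^{n+1}$ forces $k_n=0$. Order $z^{n+2}$ then forces the bracket to vanish, which proves Eq. (2).

The explicit inversion requires the zeros to be located. Let $G_s(z,s)$ be the amplitude for the surface strain alone, with $G_s(s)\equiv G_s(0,s)$. Let $I_s(q)$ be its rocking curve, and $s_j$ its zeros in $\mathrm{Re}\,s>\mu$, counted with multiplicity. Dividing these zeros out of $sG_s$ leaves a function that is free of zeros in the open half plane, analytic on the boundary, and equal to 1 at infinity. The logarithmic dispersion relation [20] therefore applies, and gives

$$G_s(s)=\frac1s\prod_j\frac{s-s_j}{s+s_j^*-2\mu}\;\exp\left[\frac1{2\pi}\int_{-\infty}^\infty\frac{W(q)\,dq}{s-\mu+iq}\right], \tag{11}$$

where $W=\ln[(\mu^2+q^2)I_s]$. The integral converges because $W$ is square integrable by Eq. (5).

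The reality of the displacement constrains the $s_j$. Since $\mathrm{Re}\,A(0,x)=1+O(x^2)$ and $\mathrm{Im}\,A(0,x)=O(x)$, one has $\ln|sG_s|=O(s^{-2})$ for large real $s$. Set $s=\mu+p$ in Eq. (11), take $\ln|sG_s|$, multiply by $p$, and let $p\to\infty$. The result is the sum rule

$$\sum_j(\mathrm{Re}\,s_j-\mu)=\lim_{p\to\infty}\frac1{4\pi}\int_{-\infty}^\infty\frac{p^2\,W(q)}{p^2+q^2}\,dq. \tag{12}$$

Every term on the left is positive, and the right side is measured.

The moving pulse supplies the individual $s_j$. Let $\Lambda=(s^2+4\kappa^2)^{1/2}$, which is analytic with positive real part for $\mathrm{Re}\,s>2|\mathrm{Im}\,\kappa|$. The unstrained crystal has amplitude $G_0=2/(s+\Lambda)$, with $|\kappa G_0|<1$. In the gap $a<z<L$, the function $Y=G/f(a)$ obeys Eq. (1) with $f=1$, and substitution shows that

$$Z=\frac{Y-G_0}{1+\kappa^2G_0Y}\qquad\text{satisfies}\qquad\partial_zZ=\Lambda Z.$$

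At $z=L$, $Y$ equals the surface amplitude $P(s)$ of a crystal with profile $\epsilon_p$. The corresponding value $Z_p(s)$ is analytic and independent of time, and $Z(a)=Z_pe^{-\Lambda(L-a)}$.

At $Z=0$ one has $dY/dZ=1+\kappa^2G_0^2=\Lambda G_0$. A small change in $G(a)$ is carried to the surface by Eq. (1) linearized about $G_s$. At each angle, therefore,

$$I(q,t)=I_s(q)\left[1+2\,\mathrm{Re}\left(Ce^{-\Lambda L}\right)\right]+O\left(e^{-2L\,\mathrm{Re}\,\Lambda}\right), \tag{13}$$

$$C(s)=\frac{Z_p(s)}{G_s(s)}\;f(a)\,\Lambda G_0\,\exp\left[(\Lambda-s)a-2\kappa^2\int_0^af^*(z)\,G_s(z,s)\,dz\right]. \tag{14}$$

This is an expansion at long delay, and its coefficients are exact at any strain amplitude. The limit of the signal is $I_s$. The amplitude and phase of the most slowly damped oscillation give $C$, except at isolated angles, where it follows by analyticity.

All factors in Eq. (14) other than $Z_p/G_s$ are analytic, bounded, and nonzero for $\mathrm{Re}\,s\ge\mu$. The poles of $C$ are thus the zeros of $G_s$, less any cancelled by zeros of $Z_p$. Equation (5), applied to $P$, $G_0$, and $G_s$, shows that $C\to0$ uniformly at infinity. Closing the contour to the right by Jordan's lemma [21] gives, for $x>0$,

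$$\lim_{R\to\infty}\frac1{2\pi}\int_{-R}^RC(\mu-iq)\,e^{-(\mu-iq)x}\,dq=-\sum_{\rm poles}\mathrm{Res}\left[C(s)e^{-sx}\right]. \tag{15}$$

This Fourier transform of the data is a finite sum of exponentials $e^{-s_jx}$, with polynomial prefactors at multiple poles. It identifies the poles and their orders. Because each term in Eq. (12) is positive, the poles exhaust the sum rule if and only if no zero has been cancelled.

When they do, Eq. (11) gives $G_s$ and Eq. (6) gives $\epsilon_s$. Equation (14) then gives $Z_p$, and hence

$$P=\frac{G_0+Z_p}{1-\kappa^2G_0Z_p}.$$

A second use of Eq. (6) gives $\epsilon_p$, which completes the inversion. Averaging over a probe of finite duration multiplies $C$ by a known analytic function, bounded once the time origin is placed at the start of the probe. It cannot move the poles, so the surface strain requires no deconvolution in time.

These results apply to the conditions of Ref. [5]. In the Thomsen model, with surface strain $\epsilon_0$ and optical depth $\zeta$,

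$$\epsilon'(0,t)=-(\epsilon_0/\zeta)\left(1-e^{-vt/\zeta}\right).$$

For InSb 111, $h=16.8\ \mathrm{nm}^{-1}$, $\epsilon_0=0.39\%$, and $\zeta=100$ nm give $h\epsilon_0/\zeta\approx650\ \mu\mathrm m^{-2}$. With $|\kappa|<2.5\ \mu\mathrm m^{-1}$ and an absorption depth of $2.3\ \mu\mathrm m$, the inequality $|\mathrm{Im}\,\kappa^2|\le|\kappa|\mu$ puts the threshold in (a) below $1\ \mu\mathrm m^{-2}$. Condition (a) is met within the first picosecond. Any rival profile would have to increase into the crystal at the surface, and there can be at most one.

The 222 reflection removes even this possibility. For 111, $\kappa^2$ is proportional to the sum of the squares of the complex In and Sb scattering factors. For 222 it is proportional to the square of their small difference. The two values of $\mathrm{Im}\,\kappa^2/h$ differ, and (c) applies.

The partitioning can also be stated without assuming a shape. Let $\eta(z,t)$ be the strain at which the excited lattice would be free of stress. In linear elasticity $\partial_t^2u=v^2\partial_z(\epsilon-\eta)$, with $\epsilon=\eta$ at the surface. A sequence of strain profiles thus determines the source itself,

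$$\eta=\epsilon-v^{-2}\int_0^z\partial_t^2u\,dz',\qquad u=-\int_z^\infty\epsilon\,dz'.$$

Let $U_s=\int_0^\infty\eta\,dz$ be the final net expansion, and $U_p$ the largest displacement in the outgoing pulse $u_p(\xi)$, where $\xi=z-vt$. By the method of images, an increment $\eta_0(z)$ switched on at time $t_0$ contributes $\frac12\int_{|\xi+vt_0|}^\infty\eta_0\,dz$ to $u_p$. Superposition and an integration by parts give

$$u_p(\xi)=\frac12\int dt\int_{|\xi+vt|}^\infty\partial_t\eta\,dz=\frac v2\int\mathrm{sgn}(\xi+vt)\,\eta(|\xi+vt|,t)\,dt. \tag{16}$$

If $\partial_t\eta\ge0$, the first form shows that $0\le u_p\le U_s/2$.

Suppose instead that $\eta$ is deposited at a nonnegative rate and spreads with constant diffusivity $D$ below an insulated surface. Each deposit then contributes two heat kernels $\Gamma(x,t)=(4\pi Dt)^{-1/2}e^{-x^2/4Dt}$, its own and that of its image. Since

$$v\int_0^\infty\Gamma(x+vt,t)\,dt=\min\left(1,e^{-vx/D}\right),$$

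the second form gives $|u_p|\le U_s$. For every depth profile and time history of the deposition, then,

$$\frac{U_p}{U_s}\le\frac12\quad\text{(monotonic buildup)},\qquad\frac{U_p}{U_s}\le1\quad\text{(linear diffusion)}. \tag{17}$$

The Thomsen model attains the first bound, and instantaneous deposition at the surface attains the second.

The fit of Reis *et al.* gave a 0.39% surface strain and a 0.76% peak-to-peak pulse. With 100 nm exponential shapes these correspond to $U_s=0.39$ nm and $U_p=0.38$ nm, a ratio of 0.97. If this ratio survives a model-free analysis, it excludes every monotonic buildup of stress, including any delay in heating the lattice. Diffusion is known to reshape acoustic pulses [22], but linear diffusion could account for this ratio only close to its limiting value.

To my knowledge, these are the first uniqueness criterion of this generality for an absorbing crystal in dynamical theory, and the first exact inversion of time-resolved rocking curves for both strain components. They concern ideal data and have not been applied to a measurement. Equation (7) controls errors in layer stripping, but no noise estimate is given for the recovery of the phase. Equations (2) and (12) assume a depth-independent Debye–Waller factor. The inversion, unlike Eq. (2), also assumes a static layer and a rigid, separated pulse. I do not know whether the exceptional pairs permitted by Eq. (2) exist. If they do, and $\mathrm{Im}\,\kappa^2\neq0$, they can be distinguished on a single reflection by changing from *s* to *p* polarization, which multiplies $\kappa^2$ by $\cos^22\theta_B$.

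---

[1] C. Thomsen, H. T. Grahn, H. J. Maris, and J. Tauc, Phys. Rev. B **34**, 4129 (1986).

[2] R. Wiltshaw *et al.*, arXiv:2610.15898.

[3] C. Rose-Petruck *et al.*, Nature **398**, 310 (1999).

[4] A. M. Lindenberg *et al.*, Phys. Rev. Lett. **84**, 111 (2000).

[5] D. A. Reis *et al.*, Phys. Rev. Lett. **86**, 3072 (2001); arXiv:cond-mat/0102179.

[6] M. Mattern *et al.*, Photoacoustics **31**, 100503 (2023); arXiv:2302.14116.

[7] D. Chalise *et al.*, arXiv:2603.28071.

[8] B. Lings *et al.*, J. Phys.: Condens. Matter **18**, 9231 (2006); arXiv:cond-mat/0504220. That work treats the Laue geometry, which is not considered here.

[9] Y. Gao *et al.*, Phys. Rev. B **88**, 014302 (2013).

[10] A. M. Afanas'ev and S. S. Fanchenko, Dokl. Akad. Nauk SSSR **287**, 1395 (1986).

[11] A. V. Goncharsky and A. A. Stepanov, Mat. Model. **6**(12), 117 (1994). This paper studies uniqueness in several diffraction models. Only its abstract was available to me.

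[12] A. Yu. Nikulin, XVII IUCr Congress, abstract E1329 (1996); Phys. Rev. B **57**, 11178 (1998).

[13] S. G. Podorov and V. I. Punegov, Zh. Tekh. Fiz. **69**, No. 3 (1999).

[14] M. V. Klibanov, Dokl. Akad. Nauk SSSR **285**, 278 (1985); M. V. Klibanov and P. E. Sacks, J. Math. Phys. **33**, 3813 (1992); M. V. Klibanov, P. E. Sacks, and A. V. Tikhonravov, Inverse Problems **11**, 1 (1995).

[15] C. F. Majkrzak and N. F. Berk, Phys. Rev. B **52**, 10827 (1995); V.-O. de Haan *et al.*, *ibid.* **52**, 10831 (1995); R. G. Novikov, arXiv:1503.02159.

[16] O. Raz, N. Dudovich, and B. Nadler, IEEE Trans. Signal Process. **61**, 1632 (2013).

[17] S. Takagi, Acta Crystallogr. **15**, 1311 (1962); D. Taupin, Bull. Soc. Fr. Minéral. Cristallogr. **87**, 469 (1964).

[18] In units of $\pi/(\lambda\sin\theta_B)$, $\mu=2\,\mathrm{Im}\,\chi_0$, and $\kappa$ is $(\chi_h\chi_{\bar h})^{1/2}$ times a real polarization factor of modulus at most 1. Write $\chi_h=\alpha+i\beta$ and $\chi_{\bar h}=\alpha^*+i\beta^*$, where positivity of the absorption gives $|\beta|<\mathrm{Im}\,\chi_0$. If $(\chi_h\chi_{\bar h})^{1/2}=x+iy$, then $x^2-y^2=|\alpha|^2-|\beta|^2$ and $|xy|\le|\alpha\beta|$. Hence $|y|\le|\beta|$.

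[19] Equations of this type appear in J. P. Corones, M. E. Davison, and R. J. Krueger, J. Acoust. Soc. Am. **74**, 1535 (1983), and B. Simon, Ann. Math. **150**, 1029 (1999).

[20] J. S. Toll, Phys. Rev. **104**, 1760 (1956).

[21] A zero $s_0$ on the measured line is seen directly in $I_s$. For each such zero, counted with multiplicity, $C$ is multiplied by $(s-s_0)/s$ before Eq. (15) is used.

[22] O. B. Wright, B. Perrin, O. Matsuda, and V. E. Gusev, Phys. Rev. B **64**, 081202(R) (2001); M. F. DeCamp *et al.*, Phys. Rev. Lett. **91**, 165502 (2003).
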